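# Computing Betti Tables in Every Degree: Two Parameters Are as Easy as One, Three Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Morozov and Scoccola showed that, in homological degree zero, two-parameter Betti tables can be computed in log-linear time, just like one-parameter barcodes. We determine how far this phenomenon extends.

With two parameters it holds in every degree: over any field, Betti tables and ordinary barcodes reduce to each other with linear blow-up. For complexes in a triangulated 2-sphere, and for complexes in a triangulated 3-sphere with boundedly many triangles per grade, we compute the Betti tables of all homology modules in $O(n\log n)$ time. The previous bound was matrix multiplication time.

With three parameters it fails already in degree zero. Planar graphs with $m$ edges can have Betti tables of size $\Omega(m^{1.365})$, and computing minimal presentations in $O(m^{1.267})$ time would give an exponential speed-up for formula satisfiability. We compute all Betti tables of a three-parameter graph in near-quadratic time, and show that a polynomial improvement would also improve Wiedemann's bound for sparse matrix rank. Finally, we determine exactly which Betti tables of $\mathbb R^d$-filtered graphs can depend on the field.

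## 1. Introduction

**Betti tables.** Let $K$ be a simplicial complex with $n$ simplices, and let $f\colon K\to\mathbb R^d$ be monotone. The homology of the sublevel sets of $f$, with coefficients in a field $\Bbbk$, forms a persistence module $H_i(K,f)$. For $d=1$ this module is described by its barcode. For $d\ge2$, a standard substitute is given by the *Betti tables* $\beta_0,\dots,\beta_d$, which list the grades of generators, relations and higher syzygies. Their alternating sum, the *signed Betti measure*, has good stability properties [16] and is used as a feature in machine learning [12].

**Two-parameter persistent homology.** The standard algorithms obtain Betti tables from a presentation of $H_i(K,f)$. Lesnick and Wright [11] compute one in $O(n^3)$ time. Dey, Lavrenko and Mukherjee [7] recently lowered this to $O(n^\omega)$, where $\omega>2$ is an admissible exponent for matrix multiplication. They also showed that computing minimal presentations from bigraded chain complexes is as hard as multiplying matrices. A presentation expresses boundaries in a basis of cycles, so it can be dense even though the boundary matrices of $K$ are sparse.

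**Zero-dimensional persistent homology.** Luo, Morozov and Scoccola [13] avoid linear algebra altogether when $i=0$. They compute two-parameter Betti tables in $O(n\log n)$ time, and minimal presentations over any poset in $O(n^2)$ time. Their guiding questions are the complexity of Betti tables of graphs filtered by posets other than $\mathbb R$, and the dependence of these tables on the field.

**Contributions.** We first show that a second parameter is free of charge in every degree.

**Theorem A.** *Fix a field and a degree $i$.*

1. *Given an $\mathbb R^2$-filtered complex with $n$ simplices, one can construct three $\mathbb R$-filtered simplicial complexes, each with at most $6n+5$ simplices, whose barcodes determine the Betti tables of $H_i$. The construction and the read-out take $O(n\log n)$ time.*
2. *Conversely, the barcode of an $\mathbb R$-filtered complex with $n$ simplices can be read off the Betti tables of an $\mathbb R^2$-filtered complex with $2n+1$ simplices.*

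The two problems therefore have the same complexity, and any program for barcodes computes Betti tables. The formula behind Theorem A also respects the geometry of $K$, which leads to log-linear algorithms beyond degree zero.

**Theorem B.** *Let $K$ be an $\mathbb R^2$-filtered subcomplex of a given triangulation of $S^D$ with $n$ simplices. Let $w$ be the largest number of triangles of $K$ that share a grade. Over any field, the Betti tables of all the modules $H_i(K,f)$ can be computed deterministically*

- *in $O(n\log n)$ time if $D=2$;*
- *in $O(n\log n+nw^{\omega-1})$ time if $D=3$.*

*In both cases the signed Betti measures take $O(n\log n)$ time, regardless of $w$. The same bounds hold for cubical grids.*

For example, consider the lower-star bifiltration of a three-dimensional image with two channels, one of which has no ties. Then $w\le12$, so all Betti tables take $O(n\log n)$ time. We know of no near-linear algorithm for the one-parameter $H_1$ barcode of such images.

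Nothing of this kind is possible with three parameters, even for $H_0$ of planar graphs.

**Theorem C.** *The following hold over every field.*

1. *There are $\mathbb R^3$-filtered series-parallel graphs with $m$ edges for which $\beta_2(H_0)$ is nonzero at $\Omega(m^{\log_59})$ grades. Here $\log_59>1.365$.*
2. *Suppose that $\beta_1(H_0)$ of $\mathbb R^3$-filtered series-parallel graphs can be computed in $O(m^\theta)$ time, where $1\le\theta<2-\frac12\log_35=1.2675\ldots$ Then, for some $\delta>0$, satisfiability of Boolean formulas of size $\lambda$ in $v$ variables can be decided in $O(\lambda^22^{(1-\delta)v})$ time.*

Part (1) is unconditional. Part (2) applies in particular to minimal presentations, which have linear size. For the full set of Betti tables, we match the known bound for sparse matrix rank. We write $\tilde O$ to hide logarithmic factors.

**Theorem D.** *Fix a prime $\ell$. All Betti tables of $H_0(G,f;\mathbb F_\ell)$, for an $\mathbb R^3$-filtered graph of size $m$, can be computed in $\tilde O(m^2)$ time by a Monte Carlo algorithm. If they can be computed in $O(m^{2-\varepsilon})$ time, with $0<\varepsilon<1$, then so can the rank of a matrix over $\mathbb F_\ell$ with $m$ nonzero entries.*

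Our last result settles the question of field dependence over $\mathbb R^d$.

**Theorem E.** *There is an $\mathbb R^d$-filtered graph for which $\beta_j(H_0)$ depends on the field if and only if $d\ge3$ and $2\le j\le d$. In these cases, for every prime $\ell$, there is an example in which characteristic $\ell$ differs from all other characteristics.*

**Structure of the paper and summary of the approach.** Section 2 contains background. Section 3 expresses two-parameter Betti tables through three sparse matrices. The key point is that the cancellations between generators and relations are recorded by a boundary matrix of the *suspension* of $K$, so no presentation is needed. Section 4 gives the algorithms.

Section 5 proves Theorem C. It rests on an identity that expresses the inequality $x+y+z\ge t$ as the majority of three coarser inequalities of the same form. Section 6 treats matrix rank and field dependence.

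**Remark about scope.** Theorems A and B produce Betti tables, not presentations. Theorem A is an equivalence, and does not by itself lower the exponent $\omega$ for arbitrary complexes. We do not know whether the exponents in Theorem C are optimal.

**Related work.** Kernel bases adapted to two orders are due to Bauer, Lenzen and Lesnick [3], and their use for detecting redundant columns appears in [7, Theorem 11]. Our Lemma 3.2 restates these facts. The new step is Theorem 3.4.

The filtration in Lemma 4.1 is a form of extended persistence [5], and the sweep in Lemma 4.2 is essentially the algorithm of [13]. The use of dual graphs in $S^3$ goes back to Delfinado and Edelsbrunner [6], who computed ordinary Betti numbers this way.

Dey and Varshney [8] compute three-parameter presentations in all degrees by matrix reduction. Edelsbrunner and Parsa [9] reduced matrix rank to the homology of 2-complexes, whereas Theorem D needs only graphs. Theorem C(1) contrasts with monomial ideals in three variables, whose Betti tables have linear size [14, Chapter 3].

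Theorem C(2) uses the split-and-list method of Williams [19], with formula satisfiability as the hard problem, as in [1]. The recently announced subexponential algorithms for bounded-width CNFs (see [15]) do not, to our knowledge, extend to general formulas.

## 2. Background

**Filtrations.** We write $K_p=\{\sigma:f(\sigma)\le p\}$, and $q<p$ means $q\le p$ and $q\ne p$. Replacing each coordinate of $f$ by its rank only relabels the Betti tables, so we work with integer grades. The unit vectors are $\mathbf e_1,\dots,\mathbf e_d$, their sum is $\mathbf 1$, and $\mathbf e_S=\sum_{i\in S}\mathbf e_i$.

The dimension of $K$ is treated as a constant, and comparisons and field operations have unit cost. Graphs may have parallel edges, and the size of a graph is its number of vertices and edges. For a filtered graph or complex, $\Gamma_q$ denotes the graph formed by *all* vertices and by the edges of grade at most $q$.

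**Betti tables.** For a finitely generated $\mathbb Z^d$-graded module $M$ over $\Bbbk[x_1,\dots,x_d]$, set $\beta_j(p)=\dim\operatorname{Tor}_j(M,\Bbbk)_p$. We use two standard ways of computing these numbers [14].

First, for a module $N$ put $\overline N(p)=N_p/\sum_ix_iN_{p-\mathbf e_i}$. For any free resolution $P_\bullet$ of $M$, minimal or not,
$$\beta_j(p)=\dim H_j\big(\overline{P_\bullet}(p)\big).\tag{1}$$

Second, $\beta_j(p)$ is the dimension of the $j$th homology of the Koszul complex, whose $j$th term is $\bigoplus_{|S|=j}M_{p-\mathbf e_S}$. In particular, it depends only on the part of $M$ at grades $\le p$, and
$$\mu(p):=\sum_j(-1)^j\beta_j(p)=\sum_S(-1)^{|S|}\dim M_{p-\mathbf e_S},\tag{2}$$
$$\beta_d(p)=\dim\bigcap_{i=1}^d\ker\big(M_q\to M_{q+\mathbf e_i}\big),\qquad q=p-\mathbf 1.\tag{3}$$

**Results that we use.** From [13] we use the following, for a filtered graph of size $m$.

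- Over any poset, $\beta_0(H_0)$ and $\beta_1(H_0)$ are independent of the field and computable in $O(m^2)$ time.
- Over $\mathbb R^2$, all Betti tables of $H_0$ are independent of the field and computable in $O(m\log m)$ time, and $\sum_p\beta_2(p)\le m$.

Dynamic trees [17] maintain a weighted forest under insertions and deletions of edges. They test connectivity and find the heaviest and lightest edge on a path. Each operation takes $O(\log m)$ amortized time.

Finally, by [10, 18], the rank of an $s\times s$ matrix over a finite field $\Bbbk$ can be computed from $O(s)$ matrix-vector products and $\tilde O(s^2)$ further operations, with error probability $O(s^2/|\Bbbk|)$.

## 3. Theory

Let $E$ be a finite set with two total orders $\prec_1$ and $\prec_2$, and let $Z\subseteq\Bbbk^E$ be a subspace. For $z\neq0$, let $\operatorname{top}_t(z)$ be the $\prec_t$-largest element of the support of $z$.

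**Definition 3.1.** A basis of $Z$ is *adapted* if both $\operatorname{top}_1$ and $\operatorname{top}_2$ are injective on it. The *pairing* $\Pi(Z)$ is the set of pairs $(\operatorname{top}_1z,\operatorname{top}_2z)$, for $z$ in an adapted basis.

Adapted bases exist. Start with a basis on which $\operatorname{top}_1$ is injective. While two vectors share $\operatorname{top}_2$, cancel this entry in the one with larger $\operatorname{top}_1$. Each step preserves $\operatorname{top}_1$ and lowers one value of $\operatorname{top}_2$, so the process ends.

For a combination of vectors of an adapted basis, $\operatorname{top}_t$ is the largest $\operatorname{top}_t$ among the vectors used. Hence, if $I_t$ is an initial segment of $\prec_t$, then $Z\cap\Bbbk^{I_1\cap I_2}$ is spanned by the basis vectors that it contains, and
$$\dim\big(Z\cap\Bbbk^{I_1\cap I_2}\big)=\big|\Pi(Z)\cap(I_1\times I_2)\big|.\tag{4}$$
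So the indicator function of $\Pi(Z)$ is the mixed second difference of the left side. In particular, $\Pi(Z)$ does not depend on the basis.

Now let $A$ be a matrix whose set of columns $E$ is graded by $f\colon E\to\mathbb Z^2$. Let $\prec_1$ refine the lexicographic order of the grades, and let $\prec_2$ refine the colexicographic order. With $\Pi=\Pi(\ker A)$, define
$$\begin{aligned}
\kappa_A(p)&=\#\{(e,e')\in\Pi:(f_1(e),f_2(e'))=p\},\\
\nu_A(p)&=\#\{(e,e')\in\Pi:f(e)=f(e')=p\},\\
\rho_A(p)&=\#\{e\in E:f(e)=p\}-\nu_A(p).
\end{aligned}$$
Write $A_{\le p}$ and $A_{<p}$ for the submatrices formed by the columns of grade $\le p$ and $<p$.

**Lemma 3.2** (cf. [3, 7]). *The module $p\mapsto\ker A_{\le p}$ is free, with $\kappa_A(p)$ generators at grade $p$. Moreover,*
$$\nu_A(p)=\dim\ker A_{\le p}-\dim\ker A_{<p},\qquad\rho_A(p)=\operatorname{rk}A_{\le p}-\operatorname{rk}A_{<p}.$$

*Proof.* We have $q\le p$ exactly when $q$ is at most $p$ in both the lexicographic and the colexicographic order. The same holds for strict inequalities. So $\ker A_{\le p}$ and $\ker A_{<p}$ are spanned by the vectors of an adapted basis that they contain.

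A basis vector with pair $(e,e')$ lies in $\ker A_{\le p}$ exactly when $(f_1(e),f_2(e'))\le p$. This proves the first claim. Such a vector lies outside $\ker A_{<p}$ exactly when it involves a column of grade $p$, that is, when $f(e)=f(e')=p$. This gives the formula for $\nu_A$, and rank-nullity gives the one for $\rho_A$. ∎

For the rest of this section, let $(K,f)$ be filtered by pairs of *positive* integers, and let $i\ge1$. The columns of each boundary matrix $\partial_j\colon C_j\to C_{j-1}$ of $K$ are graded by $f$.

**Construction 3.3.** Let $\Sigma K=(u*K)\cup(v*K)$ be the suspension of $K$. Its boundary matrix in degree $i+1$ is
$$S_i=\begin{pmatrix}I&I&\partial_{i+1}\\-\partial_i&0&0\\0&-\partial_i&0\end{pmatrix}\colon\ C_i\oplus C_i\oplus C_{i+1}\longrightarrow C_i\oplus C_{i-1}\oplus C_{i-1}.$$
For an $i$-simplex $\tau$ and an $(i+1)$-simplex $\sigma$ of $K$, grade the columns by
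$$u*\tau\mapsto(f_1(\tau)+1,\,0),\qquad v*\tau\mapsto(0,\,f_2(\tau)+1),\qquad\sigma\mapsto f(\sigma).$$
These grades need not define a filtration of $\Sigma K$.

**Theorem 3.4.** *At every $p\ge(1,1)$, the Betti tables of $H_i(K,f)$ are*
$$\beta_0=\kappa_{\partial_i}-\rho_{S_i},\qquad\beta_1=\rho_{\partial_{i+1}}-\rho_{S_i},\qquad\beta_2=\kappa_{\partial_{i+1}}-\nu_{\partial_{i+1}}.$$

*Proof.* By Lemma 3.2, the modules of cycles and chains form a free resolution
$$0\to Z_{i+1}\to C_{i+1}\to Z_i\to H_i\to0.$$
By (1), the Betti numbers at $p=(a,b)$ are the homology dimensions of
$$\overline{Z_{i+1}}(p)\xrightarrow{\ \alpha\ }\overline{C_{i+1}}(p)\xrightarrow{\ \gamma\ }\overline{Z_i}(p).$$
The outer terms have dimensions $\kappa_{\partial_{i+1}}(p)$ and $\kappa_{\partial_i}(p)$. The middle term has the $(i+1)$-simplices of grade $p$ as a basis. The image of $\alpha$ is the projection of $Z_{i+1}(K_p)$ onto these simplices, so $\operatorname{rk}\alpha=\nu_{\partial_{i+1}}(p)$ by Lemma 3.2. It remains to prove that $\operatorname{rk}\gamma=\rho_{S_i}(p)$.

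Let $F$ and $G$ be the spaces of $i$-cycles of $K$ supported on $\{f_1<a\}$ and on $\{f_2<b\}$, respectively. The spaces $F$, $G$ and $Z_i(K_p)$ are spanned by subsets of one adapted basis. Therefore
$$Z_i(K_p)\cap(F+G)=\big(Z_i(K_p)\cap F\big)+\big(Z_i(K_p)\cap G\big)=Z_i(K_{p-\mathbf e_1})+Z_i(K_{p-\mathbf e_2}).$$
If $B\subseteq Z_i(K_p)$ is the span of the boundaries of the $(i+1)$-simplices of grade $p$, it follows that
$$\operatorname{rk}\gamma=\dim B-\dim\big(B\cap(F+G)\big).\tag{5}$$

Let $W$ be the span of the columns of $S_i$ of grade $<p$. It consists of the vectors
$$(c+c'+\partial c'',\,-\partial c,\,-\partial c'),$$
with $c$ supported on $\{f_1<a\}$, $c'$ on $\{f_2<b\}$, and $c''$ on $\{f<p\}$. The last two entries vanish exactly when $c\in F$ and $c'\in G$. Every simplex of grade $<p$ has $f_1<a$ or $f_2<b$, so $\partial c''\in F+G$. Hence
$$W\cap(C_i\oplus0\oplus0)=(F+G)\oplus0\oplus0.$$
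The columns of $S_i$ of grade $p$ span $B\oplus0\oplus0$. By Lemma 3.2, $\rho_{S_i}(p)$ equals the right side of (5). ∎

In degree one, the term $\rho_{S_i}$ can also be computed locally. Fix $p=(a,b)$ and $q=p-\mathbf 1$. For $z\in Z_1(K_p)$, let $z^\circ$ be the part of $z$ on edges of grade $p$, and let $z'$ be the part on edges with $f_1=a$ and $f_2<b$. Define
$$L_p(z)=\big(z^\circ,[\partial z']\big)\in C_1\oplus H_0(\Gamma_q).$$

**Lemma 3.5.** *The number $\rho_{S_1}(p)$ is the rank of the vectors $L_p(\partial\sigma)$, where $\sigma$ ranges over the triangles of grade $p$.*

*Proof.* Since $\rho_{S_1}(p)=\operatorname{rk}\gamma$, it suffices to show that
$$\ker L_p=Z_1(K_{p-\mathbf e_1})+Z_1(K_{p-\mathbf e_2}).$$
A cycle in $K_{p-\mathbf e_1}$ has $z^\circ=z'=0$. A cycle in $K_{p-\mathbf e_2}$ has $z^\circ=0$, and $z-z'$ is a chain in $\Gamma_q$, so $[\partial z']=0$.

Conversely, suppose that $z^\circ=0$ and $\partial z'=\partial c$ for a chain $c$ in $\Gamma_q$. Then $z'-c$ is a cycle in $K_{p-\mathbf e_2}$, and $z-(z'-c)$ is a cycle in $K_{p-\mathbf e_1}$. ∎

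## 4. Algorithms

### 4.1. Computing pairings

Theorem 3.4 reduces Betti tables to three pairings. We give three ways to compute a pairing.

Let $L$ be a simplicial complex, let $j\ge1$, and let the set $E$ of $j$-simplices of $L$ carry two orders. Filter the cone $o*L^{(j)}$ over the $j$-skeleton by adding, in turn:

1. the skeleton $L^{(j-1)}$;
2. the simplices $e\in E$, in the order $\prec_1$;
3. the cone $o*L^{(j-1)}$;
4. the simplices $o*e$, for $e\in E$, in the order $\prec_2$.

**Lemma 4.1.** *We have $(e,e')\in\Pi(Z_j(L))$ if and only if the degree-$j$ barcode of this filtration has a bar born at $e$ and dying at $o*e'$.*

*Proof.* Let $X$ be the complex reached after an initial segment $I_1$ of phase 2, and let $Y$ be the one reached after an initial segment $I_2$ of phase 4. Then
$$H_j(X)=Z_j(L)\cap\Bbbk^{I_1},\qquad H_j(Y)\cong H_j\big(L^{(j)},L^{(j-1)}\cup I_2\big)=\Bbbk^E/\Bbbk^{I_2}.$$
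So the kernel of $H_j(X)\to H_j(Y)$ is $Z_j(L)\cap\Bbbk^{I_1\cap I_2}$. No bar of degree $j$ is born before phase 2 or dies before phase 4. Hence the dimension of this kernel counts the bars born in $I_1$ and dying in $o*I_2$. Now compare with (4). ∎

**Lemma 4.2.** *Let $G$ be a graph of size $m$ with two orders on its edges.*

1. *The pairing of the cycle space of $G$ can be computed in $O(m\log m)$ time.*
2. *Suppose that the orders come from grades in $\mathbb Z^2$, and that polynomially many queries $(q,U)$ are given in advance, each consisting of a grade and a nonempty set of vertices. Then each $U$ can be partitioned according to the components of $\Gamma_q$ in $O(|U|\log m)$ additional amortized time.*

*Proof.* Insert the edges into a dynamic forest $T$ in the order $\prec_1$. Whenever an edge $e$ closes a cycle, find the $\prec_2$-largest edge $e'$ of that cycle, output $(e,e')$, and discard $e'$. Discarded edges never return. So the cycles found have distinct values of $\operatorname{top}_1$ and distinct values of $\operatorname{top}_2$. Their number is the dimension of the cycle space, so they form an adapted basis.

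Answer the query $(q,U)$ when exactly the edges with $f_1\le q_1$ have been inserted. Call an edge *light* if $f_2\le q_2$. Discarding the heaviest edge of a cycle preserves connectivity through light edges. Thus the light edges of $T$ have the same components as $\Gamma_q$.

Add a temporary vertex $*$, and process the vertices $x\in U$ in turn.

- If a light path joins $x$ to $*$, label $x$ by the neighbor of $*$ on that path.
- Otherwise, delete the heaviest edge of the path from $x$ to $*$, if there is such a path. Then join $x$ to $*$ by an edge of weight $-\infty$, and label $x$ by itself.

No light edge is deleted, so two vertices get the same label exactly when they lie in one component of $\Gamma_q$. The neighbor of $*$ is found from the lightest edge of the path. Finally, undo the $O(|U|)$ changes. ∎

The *cut space* of a graph is the space of coboundaries of functions on its vertices.

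**Lemma 4.3.** *The pairing of the cut space of a graph $(V,E)$ of size $m$ can be computed in $O(m\log m)$ time.*

*Proof.* For initial segments $I_1$ and $I_2$, let $J_t=E\setminus I_t$, and let $c(I_1,I_2)$ be the number of components of $(V,J_1\cup J_2)$. A coboundary is supported on $I_1\cap I_2$ exactly when the function is constant on these components. So the left side of (4) is $c(I_1,I_2)$ minus a constant.

Form a graph on $V$ with two copies $E^{(1)}$ and $E^{(2)}$ of the edge set. Its first order lists $E^{(2)}$ arbitrarily, and then $E^{(1)}$ in the reverse of $\prec_1$. Its second order lists $E^{(1)}$ arbitrarily, and then $E^{(2)}$ in the reverse of $\prec_2$.

The initial segments $E^{(2)}\cup J_1^{(1)}$ and $E^{(1)}\cup J_2^{(2)}$ intersect in $J_1^{(1)}\cup J_2^{(2)}$. The cycle space of this edge set has dimension
$$|J_1|+|J_2|-|V|+c(I_1,I_2),$$
which has the same mixed second differences as $c$. By (4), $(e,e')$ belongs to the pairing of the cut space exactly when $(e^{(1)},e'^{(2)})$ belongs to the pairing of the cycle space of the doubled graph. Apply Lemma 4.2. ∎

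### 4.2. Complexity and correctness in two parameters

**Proof of Theorem A.** (1) Degree zero needs no barcodes, by [13]. For $i\ge1$, Theorem 3.4 obtains the Betti tables by counting pairs in the pairings of $Z_i(K)$, $Z_{i+1}(K)$ and $Z_{i+1}(\Sigma K)$. Lemma 4.1 reads each pairing off a barcode. The suspension has $3n+2$ simplices, so each of the three cones has at most $6n+5$. All remaining work consists of sorting and linear scans.

(2) Let $g\colon K\to\{1,\dots,n\}$ be monotone. Filter the cone $L=o*K$ by
$$f(o)=(0,0),\qquad f(\sigma)=(g(\sigma),0),\qquad f(o*\sigma)=(g(\sigma),g(\sigma)).$$
The homology of $L$ and that of $(L,o)$ differ only by a free summand at $(0,0)$, so we work with the pair.

The filtered chain complex of $K$ is a direct sum of pieces of two kinds [2]. The first is a cycle $x$ of degree $i$ and grade $s$, which gives a bar $[s,\infty)$. The second is such a cycle together with a chain $y$ of grade $t\ge s$ with $\partial y=x$, which gives a bar $[s,t)$. Since $\partial(o*c)=c-o*\partial c$, the chain complex of $(L,o)$ splits accordingly. The pieces contribute as follows.

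- A piece with $s=t$ contributes no homology.
- A bar $[s,\infty)$ contributes to $H_i$ a generator at $(s,0)$ and a relation at $(s,s)$.
- A bar $[s,t)$ with $s<t$ contributes to $H_i$ a generator at $(s,0)$, relations at $(t,0)$ and $(s,s)$, and one syzygy at $(t,s)$. It contributes to $H_{i+1}$ the generator $y-o*x$ at $(t,s)$, and one relation at $(t,t)$.

Thus $\beta_2(H_i(L,f))(t,s)$ is the multiplicity of the bar $[s,t)$ in degree $i$. For $s\ge1$, the number $\beta_0(H_i(L,f))(s,0)$ counts all bars of degree $i$ born at $s$, which recovers the infinite bars. ∎

**Proof of Theorem B.** Normalize the grades to $\{1,\dots,n\}^2$, and give the simplices outside $K$ the grade $(n+1,n+1)$. This does not change the Betti tables on $\{1,\dots,n\}^2$. We may therefore assume that $K$ is the whole sphere, and report only these grades. The module $H_0$ is handled by [13], and $H_D$ is free on the fundamental class.

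In a triangulated $k$-sphere with $k\ge2$, every $(k-1)$-cycle is a boundary. If the facets are oriented coherently, then $Z_{k-1}$ is the cut space of the dual graph. Hence each of the following pairings takes $O(n\log n)$ time:

- that of $\ker\partial_1$, by Lemma 4.2;
- that of $\ker\partial_{D-1}$, by Lemma 4.3;
- that of $\ker\partial_D$, which is spanned by the fundamental class;
- that of $\ker S_{D-1}=Z_D(\Sigma K)$, by Lemma 4.3, because $\Sigma K$ is a $(D+1)$-sphere.

For $D=2$, this covers every term of Theorem 3.4. For $D=3$, it covers every term except $\rho_{S_1}$, which cancels in $\beta_0-\beta_1+\beta_2$.

To find $\rho_{S_1}(p)$, suppose that $n_p\ge1$ triangles have grade $p$; otherwise the value is zero. By Lemma 4.2(2), we can partition their vertices according to the components of $\Gamma_{p-\mathbf 1}$, for all $p$, in total time $O(n\log n)$. Lemma 3.5 then gives $\rho_{S_1}(p)$ as the rank of an explicit matrix with $n_p$ columns and $O(n_p)$ nonzero entries. These ranks cost $O(\sum_pn_p^\omega)=O(nw^{\omega-1})$ in total.

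A cubical grid becomes a regular cell decomposition of the sphere after adding one outer cell, and it has $O(n)$ incidences. Section 3 uses only the chain complex. The argument above uses only that each codimension-one cell lies in two facets, and that the 2-cells in Lemma 3.5 have boundedly many edges. So the proof applies unchanged. ∎

### 4.3. Graphs with three parameters

**Proposition 4.4.** *All Betti tables of $H_0(G,f;\mathbb F_\ell)$, for an $\mathbb R^3$-filtered graph of size $m$, can be computed in $\tilde O(m^2)$ time with error probability at most $1/m$.*

*Proof.* Normalize the grades to $\{1,\dots,m\}^3$. The tables $\beta_0$ and $\beta_1$ take $O(m^2)$ time. Let $\mu_c$ be the signed Betti measure of the two-parameter slice at height $c$. By (2),
$$\mu(a,b,c)=\mu_c(a,b)-\mu_{c-1}(a,b),$$
so $\mu$ takes $O(m^2\log m)$ time. It remains to compute $\beta_3$, since $\beta_2$ then follows from $\mu$.

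The exact sequence $0\to Z_1\to C_1\to C_0\to H_0\to0$ gives $\beta_3(H_0)=\beta_1(Z_1)$, which does not depend on the grades of the vertices. So we move all vertices to grade $0$. For $q=p-\mathbf 1$, let
$$N_k=\ker\big(H_0(\Gamma_q)\to H_0(\Gamma_{q+\mathbf e_k})\big).$$
By (3), $\beta_3(p)=\dim(N_1\cap N_2\cap N_3)$.

*Step 1: finding the candidate grades.* For $\{i,j,k\}=\{1,2,3\}$, let $s_k(p)=\dim(N_i\cap N_j)$. By (3), this is a value of $\beta_2$ for the slice in which the $k$th coordinate equals $q_k$. So all nonzero values $s_k(p)$ can be listed in $O(m^2\log m)$ time, and they sum to at most $m$ on each plane $p_k=c$. Put $s(p)=\min_ks_k(p)$, and call $p$ a *candidate* if $s(p)>0$. At all other grades, $\beta_3$ vanishes.

Let $r_k(p)$ be the number of edges with $f_k(e)=p_k$, and let $r=r_1+r_2+r_3$. Since $r_k(p)$ depends only on $p_k$,
$$\sum_ps(p)\,r(p)\le\sum_{k=1}^3\sum_ps_k(p)\,r_k(p)\le3m^2.\tag{6}$$

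*Step 2: building the local problems.* For a candidate $p$, let $X$ be the set of components of $\Gamma_q$ that contain an endpoint of an edge counted by $r(p)$. Then $|X|\le2r(p)$. Apply Lemma 4.2(2) once for each value of $q_3$, to the edges with $f_3\le q_3$. By (6), this finds all the sets $X$ in $O(m^2\log m)$ time.

The edges of $\Gamma_{q+\mathbf e_k}$ that are not in $\Gamma_q$ generate a partition $\pi_k$ of $X$. The space $N_k$ consists of the vectors in $\Bbbk^X$ that sum to zero on every block of $\pi_k$.

*Step 3: solving them.* Write $s=s(p)$ and $r=r(p)$, and suppose that $s=s_3(p)$; the other cases are symmetric. Then $N_1\cap N_2$ is the cycle space of the bipartite graph with vertex set $\pi_1\sqcup\pi_2$ and edge set $X$. In particular $s\le2r$.

Fix a spanning forest of this graph. A cycle is determined by its values on the $s$ other edges, and its remaining values are found by eliminating leaves. Taking the sums over the blocks of $\pi_3$ then gives a linear map $R\colon\Bbbk^s\to\Bbbk^{\pi_3}$ with
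$$\beta_3(p)=s-\operatorname{rk}R.$$
The map $R$ is evaluated by a linear circuit of size $O(r)$, and reversing the circuit evaluates $R^{\mathsf T}$.

Pass to an extension field whose size is a large fixed power of $m$. This preserves ranks and costs a polylogarithmic factor. Let $\Delta$ be a random diagonal matrix. If $J$ indexes a column basis of $R$, the Cauchy–Binet formula gives
$$\det(R^{\mathsf T}\Delta R)_{J,J}=\sum_I(\det R_{I,J})^2\prod_{i\in I}\Delta_{ii}.$$
This is a nonzero polynomial of degree at most $s$. Hence $R^{\mathsf T}\Delta R$ has the same rank as $R$, except with probability at most $s/|\Bbbk|$. The rank of this $s\times s$ matrix takes $\tilde O(sr+s^2)=\tilde O(sr)$ time [10].

By (6), the total time is $\tilde O(m^2)$. A union bound over the $O(m^2)$ candidates controls the error. ∎

## 5. Lower bounds in three parameters

### 5.1. A small formula for a plane

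An *atom* is a condition $[x\ge a]$, $[y\ge a]$ or $[z\ge a]$ on $(x,y,z)\in\mathbb Z^3$, where $a\in\mathbb Z$. A *threshold formula* is built from atoms using $\wedge$ and $\vee$. Its size is its number of atoms, counted with repetition.

A threshold formula $\Phi$ defines a series-parallel graph $G(\Phi)$ with two terminals: atoms are edges, $\wedge$ is series composition, and $\vee$ is parallel composition. Put all vertices at grade $0$. Put the edge of an atom with threshold $a$ in the $k$th variable at grade $\max(a,0)\,\mathbf e_k$. For $p\ge0$, the terminals are connected in $G(\Phi)_p$ if and only if $\Phi(p)$ holds.

On a box of side $N$, the obvious formula for $x+y+z\ge t$ has size $\Theta(N^2)$. The following identity gives a smaller one.

**Lemma 5.1.** *For integers $x,y,z$ and $j\in\{0,1,2\}$, let*
$$D_j=\Big\lfloor\frac{x+j}3\Big\rfloor+\Big\lfloor\frac{y+j}3\Big\rfloor+\Big\lfloor\frac{z+j}3\Big\rfloor-j.$$
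*Then $x+y+z\ge2$ if and only if at least two of $D_0,D_1,D_2$ are nonnegative.*

*Proof.* Both conditions are monotone in $(x,y,z)$, so it suffices to treat $\sigma=x+y+z\in\{1,2\}$. Each floor loses at most $2/3$, so $\sigma-6\le3D_j\le\sigma$. Hence $D_j\in\{-1,0\}$.

Hermite's identity $\sum_{j=0}^2\lfloor(x+j)/3\rfloor=x$ gives $D_0+D_1+D_2=\sigma-3$. So exactly $\sigma$ of the $D_j$ are zero. ∎

**Lemma 5.2.** *Let $I$ and $J$ be integer intervals of diameter $3^h$, and let $t\in\mathbb Z$. There is a threshold formula of size $12\cdot5^h$ that agrees with $[x+y+z\ge t]$ on $I\times J\times\mathbb Z$.*

*Proof.* For $h=0$, use
$$\bigvee_{a\in I,\ b\in J}[x\ge a]\wedge[y\ge b]\wedge[z\ge t-a-b].$$

For $h\ge1$, translate $z$ so that $t=2$. The map $x\mapsto\lfloor(x+j)/3\rfloor$ sends $I$ and $J$ to intervals of diameter $3^{h-1}$. Moreover, $[\lfloor(x+j)/3\rfloor\ge a]$ is the atom $[x\ge3a-j]$. By induction, each condition $[D_j\ge0]$ is expressed on $I\times J\times\mathbb Z$ by a formula $\Phi_j$ of size $12\cdot5^{h-1}$. By Lemma 5.1, we may take
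$$\big(\Phi_0\wedge(\Phi_1\vee\Phi_2)\big)\vee(\Phi_1\wedge\Phi_2).\qquad∎$$

### 5.2. Large Betti tables and hard presentations

Let $N=3^h$, and let $\Phi$ be the formula of Lemma 5.2 for $I=J=[0,N]$ and $t=2N$. Consider the $N^2$ pairwise incomparable grades
$$p_{ab}=(a,\,b,\,2N-a-b),\qquad1\le a,b\le N.$$
None of them lies on a coordinate axis.

**Proof of Theorem C.** (1) Add to $G(\Phi)$ an edge $e$ of grade $0$ between the terminals. The result $G$ has $m=12\cdot5^h+1$ edges. For $p=p_{ab}$, the graph $G_p$ has a cycle through $e$, while none of the three graphs $G_{p-\mathbf e_k}$ has one. Hence $\beta_0(Z_1)(p)\ge1$.

Resolve $H_0$ by splicing a minimal resolution of $Z_1$ onto $C_1\to C_0$. No edge has grade $p$, so $\overline{C_1}(p)=0$, and (1) gives
$$\beta_2(H_0)(p)=\beta_0(Z_1)(p)\ge1.$$
There are $9^h=\Omega(m^{\log_59})$ such grades.

(2) Let $\psi$ be a formula of size $\lambda$ over $\wedge,\vee,\neg$, with negations pushed to its $v$ variables. Put $c=\log_35$ and $k=\lfloor v/(4-c)\rfloor$. Split the variables into blocks $X$, $Y$, $W$ of sizes $k$, $k$, $v-2k$. Let $N$ be the least power of $3$ with $N\ge2^k$. List all assignments to $X$ as $\xi_1,\dots,\xi_N$, and all assignments to $Y$ as $\eta_1,\dots,\eta_N$, allowing repetitions.

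For a literal $L$ on $X$, define $\phi_L\colon\mathbb Z\to\mathbb Z$ by
$$\phi_L(x)=\begin{cases}x-1&\text{if $1\le x\le N$ and $L$ is false under $\xi_x$,}\\x&\text{otherwise.}\end{cases}$$
This function is nondecreasing, and each condition $[\phi_L(x)\ge a]$ is one of the atoms $[x\ge a]$ and $[x\ge a+1]$. So $\Phi_L=\Phi(\phi_L(x),y,z)$ is a threshold formula of size $12N^c$. It holds at $p_{ab}$ exactly when $\phi_L(a)=a$, that is, when $L$ is true under $\xi_a$. Define $\Phi_L$ for literals on $Y$ in the same way, using the variable $y$.

For each assignment to $W$, take a copy of $\psi$ and replace each literal $L$ on $X\cup Y$ by $\Phi_L$. Replace each literal on $W$ by $[x\ge0]$ if it is true, and by $[x\ge N+1]$ if it is false. Let $\Psi$ be the disjunction of these $2^{v-2k}$ copies. Then $\Psi(p_{ab})$ holds exactly when $(\xi_a,\eta_b)$ extends to a satisfying assignment of $\psi$.

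Add to $G(\Psi)$ an edge $e_{ab}$ of grade $p_{ab}$ between the terminals, for all $a$ and $b$. The result is series-parallel. At $p=p_{ab}$, we have $\overline{C_0}(p)=0$, and $\overline{C_1}(p)$ is spanned by $e_{ab}$. By (1), $\beta_1(p)=0$ exactly when $e_{ab}$ lies on a cycle at grade $p$. The other added edges are absent at this grade, so this happens exactly when $\Psi(p)$ holds. Thus $\psi$ is satisfiable if and only if $\beta_1(p_{ab})=0$ for some $a$ and $b$.

The number of edges is
$$m=O\big(N^2+\lambda\,2^{v-2k}N^c\big)=O\big(\lambda\,2^{2v/(4-c)}\big),$$
and the graph can be built in $m\cdot\operatorname{poly}(v)$ time. Since $1\le\theta<(4-c)/2$, the total time is $O(\lambda^22^{(1-\delta)v})$ for some $\delta>0$. ∎

## 6. Dependence on the field

**Lemma 6.1.** *Let $A$ be an integer matrix without zero columns, let $\|A\|$ be the sum of the absolute values of its entries, and let $d\ge3$. One can construct in linear time an $\mathbb R^d$-filtered graph of size $O(d\|A\|)$ such that, over every field $\Bbbk$,*
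$$\beta_d(H_0)(\mathbf 1)=\dim\ker(A\otimes\Bbbk).$$

*Proof.* Give the entry $A_{rc}$ a set of $|A_{rc}|$ *tokens*, each carrying the sign of the entry. For every token $t$, create two vertices $t^+$ and $t^-$ of grade $0$. Arrange the tokens of each column in a cyclic order. Define partitions of the vertex set as follows.

- The blocks of $\pi_1$ are the pairs $\{t^+,t^-\}$.
- The blocks of $\pi_2$ are the pairs $\{t^-,\operatorname{next}(t)^+\}$.
- For each nonzero row, $\pi_3$ has the two blocks $\{t^{\operatorname{sgn}t}\}_t$ and $\{t^{-\operatorname{sgn}t}\}_t$, where $t$ ranges over the tokens of the row.
- For $k>3$, we set $\pi_k=\pi_3$.

Join the vertices of each block of $\pi_k$ by a path of edges of grade $\mathbf e_k$.

By (3), $\beta_d(\mathbf 1)$ is the dimension of the space of functions on the vertices that sum to zero on every block of every $\pi_k$. The conditions from $\pi_1$ and $\pi_2$ say that there are scalars $u_c$ such that the function equals $\pm u_c$ at $t^\pm$, for every token $t$ of column $c$. The conditions from $\pi_3$ then say that $Au=0$. ∎

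**Proof of Theorem D.** The algorithm is Proposition 4.4. For the second statement, take a matrix over $\mathbb F_\ell$ with $m$ nonzero entries and discard its zero columns. It lifts to an integer matrix with $\|A\|\le\ell m$. Lemma 6.1 turns its nullity into a Betti number of an $\mathbb R^3$-filtered graph of size $O(m)$. ∎

**Proof of Theorem E.** Independence for $j\le1$ and for $d\le2$ is proved in [13], and $\beta_j=0$ for $j>d$.

Let $3\le j\le d$. Apply Lemma 6.1 with $j$ parameters to the $1\times1$ matrix $(\ell)$. Then $\beta_j(\mathbf 1)$ equals $1$ in characteristic $\ell$, and $0$ in all other characteristics. Appending $d-j$ zero coordinates to every grade only relabels the Betti tables.

For $j=2$, use the example with three parameters, padded in the same way. The dimensions of $H_0$ do not depend on the field, so by (2) neither does $\mu$. The same holds for $\beta_0$ and $\beta_1$. Hence $\beta_2-\beta_3$ is independent of the field, and $\beta_2$ varies exactly as $\beta_3$ does. ∎

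**Example 6.2.** For $A=(2)$, the graph is $K_4$, with its vertices at $0$ and its three perfect matchings at $\mathbf e_1$, $\mathbf e_2$ and $\mathbf e_3$. Here $\mu(\mathbf 1)=1-3+6-4=0$, and $\beta_0(\mathbf 1)=\beta_1(\mathbf 1)=0$. So $\beta_2(\mathbf 1)$ and $\beta_3(\mathbf 1)$ both equal $1$ in characteristic two, and both vanish otherwise.

**Remark 6.3.** An $\mathbb R^4$-filtered graph with field-dependent $\beta_2$ is proposed in [13, Section 5.2]. That graph has two vertices, both at grade $0$, so its $H_0$ is the sum of a free module and a quotient by a monomial ideal in four variables. The Betti numbers of such ideals do not depend on the field [4], so that example does not have the stated property. Example 6.2 shows that the conclusion drawn from it is nevertheless true, already with three parameters.

## References

1. A. Abboud, T. D. Hansen, V. Vassilevska Williams, R. Williams. *Simulating branching programs with edit distance and friends.* STOC 2016.
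2. S. Barannikov. *The framed Morse complex and its invariants.* Adv. Soviet Math. 21 (1994).
3. U. Bauer, F. Lenzen, M. Lesnick. *Efficient two-parameter persistence computation via cohomology.* SoCG 2023.
4. W. Bruns, J. Herzog. *On multigraded resolutions.* Math. Proc. Cambridge Philos. Soc. 118 (1995).
5. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. *Extending persistence using Poincaré and Lefschetz duality.* Found. Comput. Math. 9 (2009).
6. C. J. A. Delfinado, H. Edelsbrunner. *An incremental algorithm for Betti numbers of simplicial complexes on the 3-sphere.* Comput. Aided Geom. Design 12 (1995).
7. T. K. Dey, M. Lavrenko, S. Mukherjee. *An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter.* arXiv:2612.05934.
8. T. K. Dey, S. Varshney. *Computing homology presentations from 3-parameter filtrations efficiently.* arXiv:2612.15321.
9. H. Edelsbrunner, S. Parsa. *On the computational complexity of Betti numbers: reductions from matrix rank.* SODA 2014.
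10. E. Kaltofen, B. D. Saunders. *On Wiedemann's method of solving sparse linear systems.* AAECC-9, LNCS 539 (1991).
11. M. Lesnick, M. Wright. *Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology.* SIAM J. Appl. Algebra Geom. 6 (2022).
12. D. Loiseaux, L. Scoccola, M. Carrière, M. B. Botnan, S. Oudot. *Stable vectorization of multiparameter persistent homology using signed barcodes as measures.* NeurIPS 2023.
13. Y. Luo, D. Morozov, L. Scoccola. *Computing Betti tables and minimal presentations of zero-dimensional persistent homology.* arXiv:2410.22242.
14. E. Miller, B. Sturmfels. *Combinatorial Commutative Algebra.* Springer, 2005.
15. MIT Hardness Group et al. *ETH is dead, long live SH.* arXiv:2611.02650.
16. S. Oudot, L. Scoccola. *On the stability of multigraded Betti numbers and Hilbert functions.* SIAM J. Appl. Algebra Geom. 8 (2024).
17. D. D. Sleator, R. E. Tarjan. *A data structure for dynamic trees.* J. Comput. System Sci. 26 (1983).
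18. D. Wiedemann. *Solving sparse linear equations over finite fields.* IEEE Trans. Inform. Theory 32 (1986).
19. R. Williams. *A new algorithm for optimal 2-constraint satisfaction and its implications.* Theoret. Comput. Sci. 348 (2005).
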